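\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bX}{\bar X}
\newcommand{\Pf}{\noindent{\em Proof.} }
\newcommand{\Rk}{\medskip\noindent{\em Remark.} }
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\begin{document}
\title{\sc Hodge Spectrum and Intrinsic Volumes for Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every intrinsic volume of a convex body in $\R^n$ is determined by the spectrum of the Hodge Laplacian with the absolute boundary condition. No regularity of the boundary is assumed. In this generality the result was known for the volume and the surface area. We compare a weighted heat supertrace with the Wills functional of the body, at all times and with constants depending only on the dimension. As applications we obtain the optimal order of the remainder in the two-term heat asymptotics, and a sharp two-term lower bound for the Neumann heat trace in the plane.
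\end{abstract}

\section{Introduction}

The intrinsic volumes $V_0,\dots,V_n$ of a convex body $K\subset\R^n$ are the coefficients in Steiner's formula
\[ |K_\delta|=\sum_{k=0}^n\omega_{n-k}\,\delta^{n-k}\,V_k(K), \]
where $K_\delta$ is the closed $\delta$-neighborhood of $K$ and $\omega_j$ is the volume of the unit $j$-ball. Thus $V_n$ is the volume, $2V_{n-1}$ is the surface area, $V_1$ is proportional to the mean width, and $V_0=1$. By Hadwiger's theorem they span the continuous motion invariant valuations \cite{sc}. Kac's question \cite{k}, which geometric quantities can be heard, applies to them first of all.

For a general convex body the answer is known for $V_n$ and $V_{n-1}$. The volume is given by Weyl's law. The surface area is given by the second term of the heat trace, which Brown \cite{br} established on Lipschitz domains. Frank and Larson \cite{fl1}, \cite{fl2} extended this to Riesz means and obtained uniform remainder estimates on convex domains. The third term is in general not an intrinsic volume. For a smooth body it is a multiple of $V_{n-2}$ \cite{ms}, \cite{bg}, but for a polygon it is a nonlinear function of the angles \cite{bs}.

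One does better by combining forms of all degrees. After Patodi's local Gauss-Bonnet theorem \cite{pa}, Donnelly \cite{do} and G\"unther-Schimming \cite{gs} showed that alternating sums of heat coefficients give all the intrinsic volumes of a closed manifold. The local Gauss-Bonnet theorem with a smooth boundary is due to Gilkey \cite{g} (see \cite{suw} for a probabilistic proof). Piecewise flat spaces were treated by Cheeger \cite{c}, cf.\ \cite{cms}. These arguments start from a full heat expansion, and so they need a smooth or a polyhedral structure. A general convex body has neither. Approximation does not help by itself, since the heat coefficients are not continuous in the body. To our knowledge it has remained open whether $V_1,\dots,V_{n-2}$ are spectral invariants of a convex body, even for the mean width in $\R^3$.

We prove that they are. Let $K\subset\R^n$, $n\ge2$, be compact and convex, with inradius $r>0$ and diameter $R$. Let $\Delta_p$ be the Hodge Laplacian on $p$-forms with the absolute boundary condition, and $Z_p(t)=\Tr e^{-t\Delta_p}$. Then $Z_0$ and $Z_n$ are the Neumann and Dirichlet heat traces. Define $A_0(t),\dots,A_n(t)$ by the identity of polynomials in $z$
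\begin{equation}\label{defA}
\sum_{p=0}^n(-z)^pZ_p(t)=\sum_{k=0}^nA_k(t)\,(1-z)^k\Big(\frac{1+z}2\Big)^{n-k}.
\end{equation}
Each $A_k$ is a universal linear combination of the $Z_p$. For a function $\varphi$ on $K$, define $A_k(\varphi,t)$ in the same way from $\Tr(\varphi e^{-t\Delta_p})$. Let $\Phi_k$ be Federer's curvature measure of $K$, of total mass $V_k(K)$. Throughout, $C$ denotes a constant depending only on $n$.

\begin{theo}\label{mt}
For $0\le k\le n$ and $0<t\le r^2$,
\[ \big|(4\pi t)^{k/2}A_k(t)-V_k(K)\big|\le C\,R^k\,\frac{\sqrt t}r . \]
In particular, the spectra of $\Delta_0,\dots,\Delta_n$ determine all the intrinsic volumes of $K$. Moreover, for every Lipschitz function $\varphi$, as $t\to0$,
\[ (4\pi t)^{k/2}A_k(\varphi,t)=\int\varphi\,d\Phi_k+O(t^{1/4}). \]
\end{theo}

\Rk For $n=3$ write $Z_1=Z_0-1+Z_M$ and $Z_2=Z_M+Z_3$, where $Z_M$ is the heat trace of the Maxwell operator of the cavity $K$. The case $k=1$ says that $\sqrt{\pi t}\,(Z_0+Z_3-Z_M)$ tends to the mean width of $K$. The local statement for $k=0$ is a local Gauss-Bonnet theorem for arbitrary convex bodies.

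\Rk The theorem uses forms of all degrees. We do not know whether the Dirichlet or the Neumann spectrum alone determines $V_k$ for $1\le k\le n-2$.

\medskip
Behind Theorem \ref{mt} lies a comparison of generating functions which holds at all times. Set
\[ \Theta(s,t)=\sum_{p=0}^n(-1)^pe^{-s(p-n/2)}Z_p(t),\qquad W_K(\lambda)=\sum_{k=0}^nV_k(K)\lambda^k . \]
The second is the Wills functional of $\lambda K$.

\begin{theo}\label{wt}
Let $t>0$, $s>0$ and $\lambda=s/\sqrt{4\pi t}$. Then $\Theta(s,t)\ge W_K(\lambda)$. If $s\le1$, then also
\[ \Theta(s,t)\le\big(1+Cs\log(2/s)\big)\,W_K(\lambda). \]
\end{theo}

These results also improve what is known about each single heat trace.

\begin{coro}\label{co}
For $0\le p\le n$ and $0<t\le r^2$,
\begin{multline*}
\Big|Z_p(t)-\binom np\frac{|K|}{(4\pi t)^{n/2}}-\frac14\Big[\binom{n-1}p-\binom{n-1}{p-1}\Big]\frac{|\partial K|}{(4\pi t)^{(n-1)/2}}\Big|\\
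\le\frac{C\,t^{1-n/2}}r\,\min\Big\{R^{n-1},\ |\partial K|\log\frac{2r}{\sqrt t}\Big\}.
\end{multline*}
If $n=2$, then for all $t>0$
\begin{equation}\label{plane}
Z_0(t)-Z_2(t)\ge\frac{|\partial K|}{4\sqrt{\pi t}},\qquad Z_0(t)\ge\frac{|K|}{4\pi t}+\frac{|\partial K|}{8\sqrt{\pi t}} .
\end{equation}
\end{coro}

\Rk For $p=0$, the remainder of Frank and Larson \cite{fl2} is smaller than the boundary term by a factor $(\sqrt t/r)^{1/2-\epsilon}$. Here the exponent is $1$, at the cost of either a logarithm or a dependence on $R$. The example of a cube shows that it cannot be larger. The constants in (\ref{plane}) are those of the asymptotic expansion, and so they are sharp.

\medskip
The plan of the proof has a parallel in the work of Dai and Fang \cite{df} on analytic torsion. They observed that the boundary contribution to a heat supertrace is concentrated in a layer of width $\sqrt t$. It can be computed by lifting the heat kernel to a larger space in which the layer is blown up, and rescaling the exterior algebra. What remains is a Gaussian model problem in the normal direction. Their blowup requires a smooth boundary. We lift the supertrace to the space of Brownian loops instead, where convexity makes it a positive measure. The scaling $s\sim\sqrt t$ takes the place of the rescaling. The blowup is carried out by a single coordinate $Y$ on the loop space, which spreads the boundary layer over the whole exterior of $K$ and treats faces, edges and all other singularities alike. In this coordinate the model problem is exactly Gaussian, and its total mass is Hadwiger's integral for the Wills functional.

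Two borrowed ideas enter. The weights that we use are Witten deformations \cite{w}. The solution of the model problem is an instance of the Nicolai map of supersymmetric quantum mechanics \cite{n}, \cite{ps}, \cite{cg}.

\section{Heat traces for convex bodies}

This section collects the facts that we need about the boundary value problem and about intrinsic volumes. We then replace the boundary by a steep convex weight on $\R^n$. From now on the origin is the center of a ball of radius $r$ contained in $K$.

\subsection{The absolute boundary condition and the Wills functional}

Let $d$ be the exterior derivative on the interior of $K$, defined on all $L^2$ forms whose derivative is in $L^2$. Dilation and mollification show that the restrictions of forms in $C_c^\infty(\R^n)$ are a core for $d$. The Laplacian with the absolute boundary condition is $\Delta=dd^*+d^*d$. It has discrete spectrum \cite{pi}, and by the $L^2$ Poincar\'e lemma \cite{il} its kernel consists of the constant functions. In particular $A_0=\Theta(0,t)=1$.

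We will use the Payne-Weinberger inequality \cite{pw} in its weighted form \cite{fnt}. If $L$ is convex of diameter at most $\delta$, and $w>0$ is log-concave, then
\begin{equation}\label{pw}
\int_Lf^2w\le\frac{\delta^2}{\pi^2}\int_L|\nabla f|^2w\qquad\mbox{whenever }\int_Lfw=0 .
\end{equation}
A maximal $\delta$-separated subset of $K$ has at most $C\delta^{-n}|K_\delta|\le CW_K(1/\delta)$ points. Its Voronoi cells in $K$ are convex, of diameter at most $2\delta$. So $\Delta_0$ has at most $CW_K(1/\delta)$ eigenvalues below $(\pi/2\delta)^2$, and therefore
\begin{equation}\label{crude}
Z_0(t)\le CW_K(t^{-1/2}),\qquad t>0 .
\end{equation}

Let $\Pi:\R^n\to K$ be the nearest point map. The curvature measures are defined by the local Steiner formula $|K_\delta\cap\Pi^{-1}E|=\sum_k\omega_{n-k}\delta^{n-k}\Phi_k(E)$ \cite[Chapter 4]{sc}. Integrating it against a Gaussian in $\delta$ gives
\begin{equation}\label{had}
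\lambda^n\int_{\R^n}\varphi(\Pi y)\,e^{-\pi\lambda^2\dist(y,K)^2}dy=\sum_{k=0}^n\lambda^k\int\varphi\,d\Phi_k .
\end{equation}
For $\varphi=1$ this is Hadwiger's formula \cite{h} for $W_K(\lambda)$.

\subsection{Deformation to a convex weight}

Fix a smooth function $\chi\ge0$ on $\R$ which vanishes exactly on $(-\infty,0]$, with $0\le\chi''\le1$ and $\chi''=1$ on $[1,\infty)$. With $h_K$ the support function, set
\[ \psi(x)=\int_{S^{n-1}}\chi\big(\la x,u\ra-h_K(u)\big)\,du,\qquad U=\kappa\psi,\quad\kappa\ge1 . \]
The function $\psi$ is smooth and convex, has bounded Hessian, vanishes exactly on $K$, and satisfies $|x|^2\le C_K(1+\psi)$. Here and below $C_K$ may depend on $K$, but not on $\kappa$. By convexity,
\begin{equation}\label{mono}
\la\nabla U(x),x-y\ra\ge U(x)\ge0\qquad\mbox{for }x\in\R^n,\ y\in K .
\end{equation}

Let $\Delta^\kappa$ be the Laplacian of the de Rham complex of $\R^n$ for the measure $e^{-U}dx$. In this subsection $\|\cdot\|$ is the $L^2$ norm for that measure, and $\|f\|_1^2=\|f\|^2+\|\nabla f\|^2$. The Bochner formula says that $\Delta^\kappa_p$ is $\Delta_0^\kappa$, acting on components, plus $\Hess U\ge0$, acting as a derivation. Hence
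\begin{equation}\label{boch}
\la\Delta^\kappa\eta,\eta\ra\ge\|\nabla\eta\|^2 .
\end{equation}
A harmonic form therefore has constant coefficients. Being coclosed, it is annihilated by contraction with every $\nabla U(x)$. These vectors span $\R^n$, so the kernel of $\Delta^\kappa$ consists of the constant functions.

\begin{lem}\label{unif}
(a) $\kappa\|\sqrt\psi f\|^2+\||x|f\|^2\le C_K\|f\|_1^2$.

(b) $\Delta^\kappa$ has at most $C_K(1+\Lambda)^n$ eigenvalues below $\Lambda$.

(c) As $\kappa\to\infty$, $\int_{\R^n\setminus K}f^2e^{-U}\to0$, uniformly for $\|f\|_1\le1$.
\end{lem}

\Pf By (\ref{mono}) and integration by parts,
\[ \kappa\|\sqrt\psi f\|^2\le\int\la\nabla U,x\ra f^2e^{-U}\le n\|f\|^2+2\|\nabla f\|\,\||x|f\| . \]
Together with $|x|^2\le C_K(1+\psi)$ this gives (a).

For an integer $j\ge1$, cut $[-j,j]^n$ into $(2j^2)^n$ cubes of side $1/j$. If $f$ has weighted mean zero on each cube, then (\ref{pw}) and (a) give $\|f\|^2\le C_Kj^{-2}\|f\|_1^2$. This proves (b) for functions, and then for forms by (\ref{boch}).

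For (c), choose a finite subset of the interior of $K$ which is $\delta$-dense in $K$, and let $L_i$ be its Voronoi cells in $K_\delta$. They are convex, of diameter at most $4\delta$, and $|L_i\cap K|>0$. Comparing $f$ with its weighted mean on each cell, we get
\[ \int_{K_\delta\setminus K}f^2e^{-U}\le C\delta^2\|\nabla f\|^2+2\|f\|^2\max_i\frac{\int_{L_i\setminus K}e^{-U}}{|L_i\cap K|}. \]
The maximum tends to $0$ as $\kappa\to\infty$. By (a), so does the integral over the complement of $K_\delta$. Now let $\delta\to0$.
\qed

\begin{prop}\label{conv}
For every bounded continuous $\varphi$ on $\R^n$ and every $t>0$,
\[ \lim_{\kappa\to\infty}\Tr(\varphi e^{-t\Delta_p^\kappa})=\Tr(\varphi e^{-t\Delta_p}). \]
Moreover $\Tr(\psi e^{-t\Delta_0^\kappa})\to0$.
\end{prop}

\Pf The last statement follows from (a) and (b). For the first, let $\eta_j^\kappa$ be an orthonormal basis of coexact eigenforms of degree $p$, with eigenvalues $\vartheta_j^\kappa$ in increasing order. Given a sequence $\kappa\to\infty$, pass to a subsequence along which each $\vartheta_j^\kappa$ has a limit $\vartheta_j\in[0,\infty]$.

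Suppose $\vartheta_j<\infty$. Both $\eta_j^\kappa$ and $d\eta_j^\kappa$ are eigenforms, so by (\ref{boch}) they are bounded in the norm $\|\cdot\|_1$. By Rellich's theorem we may assume that they converge in $L^2(K)$, to $\eta_j$ and $d\eta_j$. By (c) their norms outside $K$ tend to $0$. Hence the $\eta_j$ are orthonormal. Testing against forms in $C_c^\infty(\R^n)$, and against constants if $p=0$, we find that $\eta_j\perp\ker d$ and $d^*d\eta_j=\vartheta_j\eta_j$ on $K$.

We claim that the $\eta_j$ span $(\ker d)^\perp$. Otherwise there is a unit vector $\eta\in(\ker d)^\perp$ orthogonal to all of them. Choose a smooth form $\alpha$ supported in the interior of $K$ with $\|\alpha-\eta\|_{L^2(K)}\le1/4$. A closed form on $\R^n$ restricts to a closed form on $K$, where the weight is $1$. So the weighted distance from $\alpha$ to the closed forms is at least $3/4$, and for every $\Lambda$
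\[ \frac9{16}\le\sum_j\la\alpha,\eta_j^\kappa\ra^2\le\sum_{\vartheta_j^\kappa\le\Lambda}\la\alpha,\eta_j^\kappa\ra^2+\frac{\|d\alpha\|^2}\Lambda . \]
By (b) the last sum has a bounded number of terms, so its upper limit is at most $1/16$. For large $\Lambda$ this is a contradiction.

The exact eigenforms are obtained by applying $d$. Thus a full eigenbasis of $\Delta^\kappa$ converges to a full eigenbasis of $\Delta$, apart from eigenvalues tending to infinity. By (b) we can pass to the limit in the traces.
\qed

We write $Z_p^\kappa$ and $\Theta^\kappa$ for the quantities built from $\Delta^\kappa$. The remaining estimates are made at fixed $\kappa$, and are uniform in $\kappa$.

\section{The Uniform Structure of the Boundary Layer}

We now lift the supertrace to the loop space. We then show that a typical loop has size $\sqrt t$, and that the weight does work of order $t$ on it. The constants do not depend on the shape of $K$.

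\subsection{Lifting to the loop space}

Conjugation by $e^{-U/2}$ turns $\Delta_0^\kappa$ into the operator
\begin{equation}\label{sch}
H=-\sum_i\partial_i^2+q,\qquad q=\tfrac14|\nabla U|^2-\tfrac12\tr\Hess U,
\end{equation}
on $L^2(\R^n,dx)$. An operator of this form is nonnegative on $C_c^\infty$ for any smooth function $U$.

All Brownian motions and bridges have generator $\sum\partial_i^2$ and time interval $[0,t]$. Let ${\bf w}$ be the measure on loops $X:[0,t]\to\R^n$ obtained by integrating the law of the bridge from $x$ to $x$ against $(4\pi t)^{-n/2}dx$. For a path $X$ let $M=M_t$, where
\[ \dot M_\tau=-\Hess U(X_\tau)\,M_\tau,\qquad M_0=1 . \]
Since $U$ is convex, $\|M\|\le1$. For $s>0$ define
\[ m=\exp\Big(-\int_0^tq(X_\tau)\,d\tau\Big)\,{\bf w},\qquad\nu=e^{ns/2}\det(1-e^{-s}M)\,m . \]
The determinant is positive and at most $2^n$. Hence $\nu$ is a positive measure, and $\nu\le Cm$ if $s\le1$. Both measures are invariant under rotation of the time parameter, since a rotation replaces a product $M=M'M''$ by $M''M'$.

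The Feynman-Kac formula \cite{si}, with the time ordered exponential for the matrix part of the potential, gives $\Tr(\varphi e^{-t\Delta_p^\kappa})=\int\varphi(X_0)\tr\Lambda^pM\,dm$. Since $\sum_p(-z)^p\tr\Lambda^pM=\det(1-zM)$, we obtain
\begin{equation}\label{lift}
\sum_p(-1)^pe^{-s(p-n/2)}\Tr(\varphi e^{-t\Delta_p^\kappa})=\int\varphi(X_0)\,d\nu .
\end{equation}
In particular the total masses of $m$ and $\nu$ are $Z_0^\kappa(t)$ and $\Theta^\kappa(s,t)$.

\subsection{Uniform estimates}

To a loop we attach its mean position and the total force on it,
\[ \bX=\frac1t\int_0^tX\,d\tau,\qquad v=\int_0^t\nabla U(X)\,d\tau, \]
and the two dimensionless quantities
\[ S=\frac1t\int_0^t\la\nabla U(X),X-\bX\ra\,d\tau,\qquad T=\frac1{t^2}\int_0^t|X-\bX|^2\,d\tau . \]
In $S$ we may replace $\nabla U(X)$ by $\nabla U(X)-\nabla U(\bX)$, so $S\ge0$.

\begin{prop}\label{tail}
$\displaystyle\int e^{(S+T)/8}\,dm\le CZ_0^\kappa(t/2)$.
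\end{prop}

\Pf We first estimate $T$, by Davies' method \cite{da}. Let $a\in\R^n$. Since $H\ge0$, the real part of the quadratic form of $e^{-\la a,x\ra}He^{\la a,x\ra}$ is at least $-|a|^2$. So for $\tau\le t/2$,
\[ \int e^{\la a,X_\tau-X_0\ra}dm=\Tr\big(e^{-\la a,x\ra}e^{-\tau H}e^{\la a,x\ra}\,e^{-(t-\tau)H}\big)\le e^{t|a|^2/2}Z_0^\kappa(t/2). \]
Put $a=\xi/\sqrt{2t}$ and average over a standard Gaussian vector $\xi$. This gives $\int e^{|X_\tau-X_0|^2/4t}dm\le2^{n/2}Z_0^\kappa(t/2)$. By rotation invariance the same bound holds for $X_\tau-X_{\tau'}$, for any two times. As $T/2$ is the mean of $|X_\tau-X_{\tau'}|^2/4t$ over $[0,t]^2$, Jensen's inequality yields
\begin{equation}\label{T}
\int e^{T/2}dm\le2^{n/2}Z_0^\kappa(t/2).
\end{equation}

To estimate $S$, consider for $y\in\R^n$ the operator
\[ H_y=H-\frac{\la\nabla U,x-y\ra}{4t}+\frac{|x-y|^2}{4t^2}, \]
whose potential is bounded below. The operator (\ref{sch}) for the function $U-|x-y|^2/2t$ is nonnegative, that is,
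\[ H-\frac{\la\nabla U,x-y\ra}{2t}+\frac{|x-y|^2}{4t^2}+\frac n{2t}\ge0 . \]
Hence $H_y\ge\frac12H+|x-y|^2/8t^2-n/4t$. By the Golden-Thompson inequality,
\[ \int\Tr e^{-tH_y}\,dy\le e^{n/4}\int\Tr\big(e^{-tH/2}e^{-|x-y|^2/8t}\big)dy=e^{n/4}(8\pi t)^{n/2}Z_0^\kappa(t/2). \]
By the Feynman-Kac formula the left hand side equals
\[ \int e^{(S-T)/4}\int_{\R^n}\exp\Big(\frac{\la v,\bX-y\ra-|\bX-y|^2}{4t}\Big)dy\,dm\ \ge\ (4\pi t)^{n/2}\int e^{(S-T)/4}dm . \]
Thus $\int e^{(S-T)/4}dm\le CZ_0^\kappa(t/2)$. Write $e^{(S+T)/8}=e^{(S-T)/8}e^{T/4}$, and apply the Cauchy-Schwarz inequality and (\ref{T}).
\qed

\section{Blowup and Cancellation}

Fix $s,t>0$, and put
\[ \mu=s/t,\qquad\lambda=s/\sqrt{4\pi t},\qquad\mbox{so that }\mu^2t/4=\pi\lambda^2 . \]
For fixed $\lambda$ and $t\to0$, each heat trace on $K$ is of order $t^{-n/2}$, while we claim that $\Theta$ stays bounded. We exhibit this cancellation by comparing $\nu$ with a measure that can be computed exactly.

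\subsection{The Blowup Coordinate}

Define
\[ Y=\bX+v/s . \]
The picture behind this definition is as follows. A loop which stays in $K$ has $v=0$ and $Y\in K$. A loop in the boundary layer feels a force $v$ of order $\sqrt t$ along an outer normal. For $s\sim\sqrt t$, its coordinate $Y$ lies outside $K$ at a distance of order one.

For $y\in\R^n$ let
\[ J_y=\frac\mu2\int_0^t\la\nabla U(X),X-y\ra\,d\tau+\frac{\mu^2}4\int_0^t|X-y|^2\,d\tau . \]
Expanding in $y$ gives $J_y=J_0-2\pi\lambda^2\la Y,y\ra+\pi\lambda^2|y|^2$. So $J_y-\pi\lambda^2|Y-y|^2$ does not depend on $y$. Define the measure $\gamma=e^{\pi\lambda^2|Y|^2-J_0}\nu$. Then
\begin{equation}\label{square}
e^{-J_y}\,\nu=e^{-\pi\lambda^2|Y-y|^2}\,\gamma .
\end{equation}
This is a pointwise identity of densities. It therefore remains true when $y$ is a function of the loop.

\subsection{The Model Problem}

Along with $Y$ we use the loop
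\begin{equation}\label{bridge}
b_\tau=X_\tau-X_0+\int_0^\tau F\,d\tau',\qquad F=\nabla U(X)+\mu(X-Y).
\end{equation}
It is closed because $\int_0^tF\,d\tau=v+s(\bX-Y)=0$.

\begin{prop}\label{model}
The image of $\gamma$ under $X\mapsto(Y,b)$ is the product of $\lambda^n\,dY$ and the law of the Brownian bridge from $0$ to $0$.
\end{prop}

\Pf Let $\tilde U=U+\mu|x|^2/2$, and let $\tilde q$ be its potential (\ref{sch}). Then
\[ \tilde q=q+\tfrac\mu2\la\nabla U,x\ra+\tfrac{\mu^2}4|x|^2-\tfrac{n\mu}2, \]
and so
\begin{equation}\label{tilt}
e^{-J_0}\nu=e^{-\int\tilde q(X)d\tau}\det(1-e^{-s}M)\,{\bf w}.
\end{equation}
Let $B$ be a Brownian motion starting at $0$, and let $X^x$ solve
\[ X_\tau=x+B_\tau-\int_0^\tau\nabla\tilde U(X)\,d\tau' . \]
For each path $B$, the map $x\mapsto X_t^x$ is smooth with derivative $e^{-s}M$, so it is a strict contraction. Hence $x\mapsto x-X_t^x$ is a diffeomorphism of $\R^n$, with Jacobian $\det(1-e^{-s}M)$. Let $X^{(u)}$ be the unique solution with $X_0-X_t=u$. It depends continuously on $u$.

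Let $g\in C_c(\R^n)$, and let $G$ be a bounded continuous function of the path which vanishes for large $|X_0|$. Changing variables for each $B$, we get
\[ \int g(u)\,\E\,G(X^{(u)})\,du=\int\E\big[g(x-X_t^x)\det(1-e^{-s}M)\,G(X^x)\big]dx . \]
By the formulas of Girsanov and It\^o, the law of $X^x$ has density
\[ \exp\Big(\tfrac12\tilde U(X_0)-\tfrac12\tilde U(X_t)-\int_0^t\tilde q(X)\,d\tau\Big) \]
with respect to Brownian motion starting at $x$. We condition on the endpoint. Since $g$ is arbitrary, for almost every $u$
\[ \E\,G(X^{(u)})=\frac{e^{-|u|^2/4t}}{(4\pi t)^{n/2}}\int e^{(\tilde U(x)-\tilde U(x-u))/2}\,\E^{x,x-u}\big[e^{-\int\tilde q}\det(1-e^{-s}M)\,G\big]dx, \]
where $\E^{x,x-u}$ refers to the bridge from $x$ to $x-u$. As $\tilde q$ is bounded below, both sides are continuous in $u$. Setting $u=0$ shows that (\ref{tilt}) is the law of $X^{(0)}$.

In other words, $e^{-J_0}\nu$ is a probability measure under which
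\[ B_\tau=X_\tau-X_0+\int_0^\tau(\nabla U(X)+\mu X)\,d\tau' \]
is a Brownian motion. Now $B_t=sY$ and $B_\tau-\tau B_t/t=b_\tau$. So under this measure $b$ is a Brownian bridge, and $Y$ is independent of $b$ with density $\lambda^ne^{-\pi\lambda^2|Y|^2}$. It remains to multiply by $e^{\pi\lambda^2|Y|^2}$.
\qed

Take $y=P:=\Pi(Y)$ in (\ref{square}). By Proposition \ref{model} and (\ref{had}),
\begin{equation}\label{exact}
\int\varphi(P)\,e^{-J_P}d\nu=\sum_k\lambda^k\int\varphi\,d\Phi_k,\qquad\int e^{-J_P}d\nu=W_K(\lambda).
\end{equation}
Since $P\in K$, (\ref{mono}) gives
\begin{equation}\label{Jpos}
J_P\ge\pi\lambda^2\cdot\frac1t\int_0^t|X-P|^2d\tau\ge0 .
\end{equation}

\subsection{The Remainder}

For upper bounds we take $y=\bX$ in (\ref{square}). Put
\[ D=J_{\bX}=\tfrac s2S+\tfrac{s^2}4T\ge0 . \]
Let $\bar b$ be the mean of $b$ over $[0,t]$, and $\beta=\sup_\tau|b_\tau-\bar b|$.

\begin{lem}\label{path}
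For every loop,
\[ D\le\frac\beta r\Big(D+2\pi\lambda^2|\bX|\,|Y-\bX|\Big)+\frac{s^2\beta^2}{4t}. \]
\end{lem}

\Pf By (\ref{bridge}), $X-b$ is a closed $C^1$ path with derivative $-F$. So $\int F=0$ and $\int\la X-b,F\ra=0$, whence $\int\la X-\bX,F\ra=\int\la b-\bar b,F\ra$. Both sides are unchanged if we add a constant to $F$, so we may replace $F$ by $\nabla U(X)+\mu(X-\bX)$. With $\ell=\int_0^t|\nabla U(X)|\,d\tau$, we get
\[ tS+\mu t^2T\le\beta\ell+\tfrac\mu2(t\beta^2+t^2T),\qquad\mbox{that is,}\qquad D\le\frac{\mu\beta\ell}2+\frac{s^2\beta^2}{4t}. \]
We bound $\ell$ as in Tanaka's treatment of reflected diffusions \cite{t}. Taking $y=r\nabla U/|\nabla U|$ in (\ref{mono}) gives $r|\nabla U(x)|\le\la\nabla U(x),x\ra$. Hence $r\ell\le tS+\la v,\bX\ra$. Finally $\mu tS/2\le D$ and $\mu|v|/2=2\pi\lambda^2|Y-\bX|$.
\qed

\begin{prop}\label{rem}
(a) If $s\le1$, then $\Theta(s,t)-W_K(\lambda)\le Cs\log(2/s)\,W_K(\lambda)$.

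(b) If $t\le r^2$ and $\lambda\le1/(2R)$, then $\Theta(s,t)-W_K(\lambda)\le C\sqrt t/r$.
\end{prop}

\Pf In case (b) we have $s\le\sqrt t/r$, because $R\ge2r$. So $s\le1$ in both cases, and hence $D\le s(S+T)$ and $\nu\le Cm$. Propositions \ref{tail} and \ref{conv}, together with (\ref{crude}), show that for $a\ge0$
\begin{equation}\label{bad}
\limsup_{\kappa\to\infty}\nu(D>as)\le Ce^{-a/8}Z_0(t/2)\le Ce^{-a/8}s^{-n}W_K(\lambda).
\end{equation}
Fix $0<\delta\le R$, and let $\Omega$ be the set of loops with $\bX\in K_\delta$. By convexity and rotation invariance, $\int\psi(\bX)\,dm\le\Tr(\psi e^{-t\Delta_0^\kappa})$, which tends to $0$. As $\psi$ has a positive lower bound outside $K_\delta$, the $\nu$-measure of the complement of $\Omega$ tends to $0$. On $\Omega$ we have $|Y-\bX|\ge\dist(Y,K_\delta)$. So (\ref{square}), Proposition \ref{model} and (\ref{had}) give
\begin{equation}\label{good}
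\int_\Omega e^{-D}d\nu\le\lambda^n\int e^{-\pi\lambda^2\dist(Y,K_\delta)^2}dY=W_{K_\delta}(\lambda).
\end{equation}
Split $\Omega$ according to whether $D\le as$. Letting $\kappa\to\infty$ and then $\delta\to0$, we obtain
\[ \Theta(s,t)\le\big(e^{as}+Ce^{-a/8}s^{-n}\big)W_K(\lambda). \]
The choice $a=8(n+1)\log(2/s)$ proves (a).

For (b) take $a=1/s$, and let $\Omega'=\Omega\cap\{D\le1\}$. Now $W_{K_\delta}(\lambda)\le C$, since $V_k(K_\delta)\le CR^k$. In particular the right hand side of (\ref{bad}) is at most $Cs$. On $\Omega'$ we have $1\le(1+2D)e^{-D}$. We also have $|\bX|\le2R\le1/\lambda$ there, so Lemma \ref{path} gives
\[ D\le\frac\beta r\big(1+2\pi\lambda|Y-\bX|\big)+\frac{s^2\beta^2}{4t}. \]
The linear factor can be absorbed in the Gaussian in (\ref{square}). Thus
\[ \int_{\Omega'}De^{-D}d\nu\le C\int\Big(\frac\beta r+\frac{s^2\beta^2}t\Big)e^{-\pi\lambda^2\dist(Y,K_\delta)^2/4}\,d\gamma . \]
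By Proposition \ref{model} the last integral factors. For a Brownian bridge $\E\beta^2\le Ct$, and the integral in $Y$ equals $2^nW_{K_\delta}(\lambda/2)\le C$. Combining this with (\ref{good}), we find $\nu(\Omega')\le W_{K_\delta}(\lambda)+C(\sqrt t/r+s^2)$. Letting $\kappa\to\infty$ and $\delta\to0$ gives (b).
\qed

\subsection{Proof of the Theorems}

{\em Proof of Theorem \ref{wt}}: By (\ref{exact}) and (\ref{Jpos}), $\Theta^\kappa(s,t)\ge W_K(\lambda)$ for every $\kappa$. Proposition \ref{conv} then gives the lower bound. The upper bound is Proposition \ref{rem}(a).
\qed

\noindent{\em Proof of Theorem \ref{mt}}: Put $z=e^{-s}$ in (\ref{defA}), and let $u=2\tanh(s/2)$. Then
\begin{equation}\label{gen}
\Theta(s,t)=\cosh^n(s/2)\sum_kA_k(t)\,u^k .
\end{equation}
For $s\le1$ we have $u=s(1+O(s^2))$ and $\cosh(s/2)=1+O(s^2)$, so
\begin{equation}\label{poly}
\Big|\sum_k\big(A_k(t)-(4\pi t)^{-k/2}V_k\big)u^k\Big|\le\Theta(s,t)-W_K(\lambda)+Cs^2W_K(\lambda).
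\end{equation}
All norms on the polynomials of degree at most $n$ are equivalent. So if $s_0\le1$ and the right hand side of (\ref{poly}) is at most $\epsilon$ for $s_0/2\le s\le s_0$, then
\begin{equation}\label{coef}
\big|A_k(t)-(4\pi t)^{-k/2}V_k\big|\le C\epsilon\,s_0^{-k}.
\end{equation}
Take $s_0=\sqrt{4\pi t}/(2R)$. By Proposition \ref{rem}(b) we may take $\epsilon=C\sqrt t/r$, and the first assertion follows.

For the second, extend $\varphi$ to $\R^n$ as $\varphi\circ\Pi$. By rotation invariance we may replace $\varphi(X_0)$ in (\ref{lift}) by its mean along the loop. By (\ref{Jpos}), this mean differs from $\varphi(P)$ by at most ${\rm Lip}(\varphi)\sqrt{J_P}/\lambda$. Also, by (\ref{exact}),
\[ \int J_Pe^{-J_P}d\nu\le\int(1-e^{-J_P})\,d\nu=\Theta^\kappa-W_K . \]
The Cauchy-Schwarz inequality now gives
\[ \Big|\int\varphi(X_0)\,d\nu-\sum_k\lambda^k\int\varphi\,d\Phi_k\Big|\le\sup|\varphi|\,(\Theta^\kappa-W_K)+\frac{{\rm Lip}(\varphi)}\lambda\sqrt{W_K(\Theta^\kappa-W_K)} . \]
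Let $\kappa\to\infty$. By Proposition \ref{rem}(b), the right hand side becomes $O(t^{1/4})$, uniformly for $1/(4R)\le\lambda\le1/(2R)$. We extract the coefficients as before.
\qed

\noindent{\em Proof of Corollary \ref{co}}: Let $\rho$ denote the right hand side of the asserted estimate, without its constant. We first show that
\begin{equation}\label{low}
\big|A_{n-1}-\tfrac12(4\pi t)^{-(n-1)/2}|\partial K|\big|+\sum_{k\le n-2}|A_k|\le C\rho .
\end{equation}
With $R^{n-1}$ in place of the minimum, this is immediate from Theorem \ref{mt}. For the other bound take $s_0=\sqrt t/r$ in (\ref{coef}), so that $\lambda\le1/r$. Since $K_r\subset2K$ and $|K|\le r|\partial K|$, Steiner's formula gives
\[ \sum_kV_k\,r^{-k}\le Cr^{-n}|K_r|\le Cr^{1-n}|\partial K| . \]
By Theorem \ref{wt} we may take $\epsilon=Cs_0\log(2/s_0)\,r^{1-n}|\partial K|$, and (\ref{low}) follows.

Comparing coefficients in (\ref{defA}), we now have
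\begin{equation}\label{Zp}
Z_p=\binom npA_n+\frac14\Big[\binom{n-1}p-\binom{n-1}{p-1}\Big]\frac{|\partial K|}{(4\pi t)^{(n-1)/2}}+O(\rho),
\end{equation}
with a constant depending only on $n$. It remains to determine $A_n$, and for this we use the Dirichlet problem.

Let $L$ be the convex hull of a Brownian bridge from $0$ to $0$, let $\sigma=\max_L|x|$, and let $E_\tau=\{x:\ x+\tau L\subset K\}$. The Feynman-Kac formula reads $Z_n=(4\pi t)^{-n/2}\,\E|E_1|$. In terms of mixed volumes, the formula for inner parallel bodies (\cite{ma}, \cite[Section 7.5]{sc}) is
\[ |K|-|E_1|=n\int_0^1V(E_\tau,\dots,E_\tau,L)\,d\tau, \]
where the integrand is $0$ if $E_\tau$ is empty. We have $E_\tau\subset K$, and $(1-\sigma/r)K\subset E_\tau$ if $\sigma\le r$. Moreover $nV(K,\dots,K,L)$ is the integral over $\partial K$ of $h_L$ at the outer normal, so it is at most $\sigma|\partial K|$. By the monotonicity of mixed volumes,
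\[ 0\le|E_1|-|K|+nV(K,\dots,K,L)\le(n-1)\,\sigma^2|\partial K|/r . \]
For a unit vector $e$, the probability that $h_L(e)>a$ is $\exp(-a^2/t)$, so $\E h_L(e)=\sqrt{\pi t}/2$. Also $\E\sigma^2\le Ct$. Taking expectations, we get for all $t>0$
\begin{equation}\label{dir}
0\le Z_n-\frac{|K|}{(4\pi t)^{n/2}}+\frac{|\partial K|}{4(4\pi t)^{(n-1)/2}}\le\frac{C\,t^{1-n/2}|\partial K|}r .
\end{equation}
Together with (\ref{Zp}) for $p=n$, this gives $A_n=(4\pi t)^{-n/2}|K|+O(\rho)$, and hence the estimate for every $p$.

Finally, the two sides of $\Theta(s,t)\ge W_K(s/\sqrt{4\pi t})$ agree at $s=0$. Differentiating there and using (\ref{gen}), we obtain
\[ A_1(t)\ge V_1(K)/\sqrt{4\pi t}\qquad\mbox{for all }t>0 . \]
For $n=2$ we have $A_1=Z_0-Z_2$ and $V_1=|\partial K|/2$, which is the first inequality in (\ref{plane}). Adding the lower bound in (\ref{dir}) gives the second.
\qed

\end{document}
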